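# Exact theory of asymmetric reversal modes in stiff ferromagnetic/antiferromagnetic multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the domain state model show that an exchange biased film can rotate coherently on one branch of its hysteresis loop and reverse non-uniformly on the other. We solve this problem for planar spins on a frozen, disordered antiferromagnet in the limit of large exchange stiffness and slow sweep. In an oblique field the descending branch is always coherent. The ascending branch is coherent except near one angle, where we obtain the magnetization path, the width of the crossover and the fractions of the film rotating in either sense. For every value of the scaled sweep rate there is an angle at which this branch passes through zero total magnetization. Above an explicit rate the bias field changes sign.

PACS numbers: 75.70.Cn, 75.60.Jk, 75.10.Nr

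A ferromagnet (FM) coupled to a field-cooled antiferromagnet (AFM) has a displaced hysteresis loop, an effect known as exchange bias (EB) [1]. The domain state (DS) model attributes the displacement to a frozen, spatially random interface magnetization of the diluted AFM [2]. In many EB systems the two branches of the loop also reverse by different mechanisms [3].

Beckmann, Nowak and Usadel [4] found by Monte Carlo simulation of the DS model that this asymmetry is controlled by the angle $\theta$ between field and easy axis. At $8^\circ$ the magnetization described a full circle, and at $72^\circ$ it returned on the same side. At $60^\circ$ the ascending branch was non-uniform, with negligible perpendicular magnetization. The bias also changed sign with $\theta$. They explained these observations by a qualitative effective-field argument.

The analytical theory rests on the single-domain Stoner–Wohlfarth model [5]. It gives the change from full-circle to same-side rotation [6] and the angular range of asymmetric loops [7]. Tillmanns *et al.* [8] reproduced their transverse loops of Fe/FeF$_2$ in this way. They noted, however, that the model fails to explain the continuous passage of the transverse magnetization through zero at the critical angles. A single moment has fixed length, so it cannot describe the non-uniform mode at all. To our knowledge no analytical solution for that mode has been given.

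In the following we derive one from the lattice equations of motion, including quenched disorder and thermal noise. Several ingredients come from other contexts:

- the Gaussian description of a decaying unstable state [9], made rigorous for the Allen–Cahn equation in [10];
- delay and domain formation in a swept bifurcation [11];
- branch selection by a weak bias [12], and the role of rare fluctuations in it [13];
- the growth law of Kolmogorov and Avrami [14].

What is new is the resulting solution of the EB reversal problem, with proofs of the demagnetized state and of the inverted bias.

We take the FM layer of Ref. [4] with its spins confined to the film plane and the DS frozen. Let $\varphi_j$ be the angle between spin $j$ and the easy axis. In units of the anisotropy field $2d_z$,

$$
\mathcal H=-J\sum_{\langle j,k\rangle}\cos(\varphi_j-\varphi_k)-\sum_j\Big[\tfrac12\cos^2\varphi_j+h_j\cos\varphi_j+B\cos(\varphi_j-\theta)\Big].
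$$

The interface fields $h_j$ are bounded and statistically homogeneous. Regions more than a fixed distance apart are independent. We write $h_j=h+\eta_j$, with mean $0<h<1$, and assume $S=\sum_j\mathbb E\,\eta_0\eta_j>0$. Individual fields may have either sign and may far exceed the anisotropy. A perfect interface, $\eta\equiv0$, is also allowed if the temperature $T$ is positive.

The spins obey $d\varphi_j=-(\partial\mathcal H/\partial\varphi_j)\,dt+\sqrt{2T}\,dW_j$ on a periodic $L\times L$ lattice, with independent Brownian motions $W_j$. We take $0<\theta<\pi/2$. Each branch starts aligned with a field of strength $B_m$, which is then swept at rate $r$. We observe

$$
m=m_\parallel+im_\perp=L^{-2}\sum_je^{i(\varphi_j-\theta)}
$$

in the limit

$$
J\to\infty,\qquad r=\mu^2/\ell,\qquad \ell=\ln J,\qquad L\sim J^\alpha .
$$

Here $\mu>0$, $\alpha>1/2$, $B_m\ge\mu+2$, $T$ and the statistics of $h_j$ are fixed. The sweep becomes infinitely slow, and $\mu$ measures its speed against the time needed to amplify fluctuations.

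On the ascending branch put $u_j=\varphi_j-\theta+\pi$, so that $u_j(0)=0$. The on-site torque is $f(u_j,B)+\eta_j\sin(\theta+u_j)$, where

$$
f(u,B)=\sin(\theta+u)\,[h-\cos(\theta+u)]+B\sin u. \tag{1}
$$

The mean torque on the saturated state is

$$
\delta=f(0,B)=\sin\theta\,(h-\cos\theta).
$$

It vanishes at the single-domain critical angle, $\cos\theta_c=h$. The descending branch follows from $h_j\to-h_j$ and $B\to-B$. Its initial torque, $-\sin\theta\,(h+\cos\theta)$, never vanishes.

At $\theta_c$, deviations from $u=0$ grow at the rate $\lambda=B+\sin^2\theta_c$. Let $t_0$ be the time at which $\lambda=0$, and set

$$
\Lambda(t)=\tfrac r2(t-t_0)^2,\qquad D=\mu/r,\qquad B_*=\mu-\sin^2\theta_c,
$$

$$
\xi^2=8JD,\qquad w^2=\frac{S\sin^2\theta_c+T\sqrt{r/\pi}}{\pi\xi^2},\qquad \sigma(t)=w\sqrt{2\pi/r}\;e^{\Lambda(t)}. \tag{2}
$$

Define $t_*>t_0$ by $\sigma(t_*)=1$.

For $\theta=\theta_c$ and $\lambda>0$, let $u_-(B)<0<u_+(B)$ be the zeros of $f$ adjacent to $0$. Write $f_*=f(\cdot,B_*)$ and define an increasing function $\Phi$, from the real line onto $(u_-(B_*),u_+(B_*))$, by

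$$
\Phi^{-1}(u)=u\exp\int_0^u\Big[\frac{\mu}{f_*(u')}-\frac1{u'}\Big]du'. \tag{3}
$$

It satisfies $\mu y\Phi'(y)=f_*(\Phi(y))$ and $\Phi'(0)=1$.

Finally, let $B_s>0$ be the single-domain switching field at $\theta_c$, given by $[h(1+B_s)]^{2/3}+[B_s\sin\theta_c]^{2/3}=1$. For $-\sin^2\theta_c<B<B_s$, let $v(B)$ be the velocity of a flat wall, defined by

$$
U''-vU'+f(U,B)=0,\qquad U(\pm\infty)=u_\pm(B). \tag{4}
$$

**Theorem.** *The following limits hold in probability.*

*(a) Coherent rotation. Suppose $|\delta|\ge J^{-\gamma}$ with fixed $\gamma<1/2$. Let $\dot z=f(z,B)$ and $z(0)=0$. Then $z$ is monotonic and has the sign of $\delta$. Moreover $\max_j|u_j-z|\to0$, uniformly until $|z|$ reaches any fixed value below $\pi$. The same holds for the descending branch with its own initial torque.*

*(b) Splitting. Suppose $\theta\to\theta_c$ with $\delta/w\to s$. Then $B(t_*)\to B_*$, and for every fixed $\tau$ the ascending branch obeys*

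$$
m(t_*+\tau)\to M(\tau,s)=-\mathbb E\exp\big[i\Phi\big(e^{\mu\tau}(s+Z)\big)\big], \tag{5}
$$

*where $Z$ is a standard Gaussian variable.*

*(c) Wall motion. Suppose $B_*<B_s$ and $\theta\to\theta_c$ with $\delta=-bw$, where $b\to\infty$ and*

$$
\frac{b\,e^{-b^2/2}}{4(2\pi)^{3/2}\mu r}\to n\in(0,\infty).
$$

*Then at every fixed field $B\in(B_*,B_s)$ on the ascending branch,*

$$
m\to-p\,e^{iu_+(B)}-(1-p)\,e^{iu_-(B)},\qquad p=1-e^{-\pi nI^2},\qquad I=\int_{B_*}^Bv(B')\,dB'. \tag{6}
$$

*(d) Demagnetization. For every $\mu>0$ there are angles tending to $\theta_c$, and times on the ascending branch, at which $m\to0$.*

*(e) Bias. Let $B^+$ and $B^-$ be the fields at which $m_\parallel$ first vanishes on the ascending and descending branch. At every fixed $\theta\ne\theta_c$ the bias $(B^++B^-)/2$ has a negative limit. In the window (b), if $\mu>1+h$, its limit is at least $(\mu-1-h)/2>0$.*

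Part (a) gives full-circle rotation below $\theta_c$ and same-side rotation above it. Parts (b) and (c) describe how the film passes continuously between the two. In (b), the fraction that initially turns to the same side is $\tfrac12\operatorname{erfc}(-s/\sqrt2)$. The angular scale is $w/\sin^2\theta_c$, which is proportional to $(J\ln J)^{-1/2}$ for a disordered interface.

Equation (5) simplifies for large $\mu$. The difference $f_*-\mu\sin u$ is independent of $\mu$ and is $O(u^2)$. Hence Eq. (3) gives $\Phi(y)\to2\arctan(y/2)$, uniformly because $\Phi$ is monotonic and $u_\pm\to\pm\pi$. Using $-e^{2i\arctan(y/2)}=1-4/(2-iy)$, we obtain

$$
M\to1-4\int_0^\infty e^{-2x+iqsx-q^2x^2/2}\,dx,\qquad q=e^{\mu\tau}. \tag{7}
$$

At $s=0$ this is real for all $\tau$. The magnetization then reverses along the field axis with no perpendicular component, which is the behavior seen at $60^\circ$ in Ref. [4].

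We now prove the theorem. Below, $\|\cdot\|$ is the maximum over all sites and all earlier times. The notation $A\lesssim A'$ means $A\le\ell^CA'$, and $C,c$ are positive constants independent of $J$.

The lattice splits into finitely many sets on each of which the $\eta_j$ are independent. By Hoeffding's inequality, $\sum_ja_j\eta_j$ therefore has Gaussian tails on the scale $C\|a\|_2$. Unless stated otherwise, our bounds on such sums and on Gaussian processes follow from a union bound over sites and a polynomially fine time grid. They hold with probability tending to one.

*Step 1. The disorder and the noise act as a small torque.* Let $\Delta=\operatorname{div}\nabla$ be the lattice Laplacian and $p_t$ the kernel of $P_t=e^{tJ\Delta}$. Define

$$
\mathcal Kg(t)=\int_0^te^{-(t-t')}P_{t-t'}\,g(t')\,dt'.
$$

The standard estimates $\|\nabla^kp_t\|_1\le C(1+Jt)^{-k/2}$ give $\|\mathcal Kg\|\le\|g\|$ and

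$$
\|\nabla\mathcal Kg\|,\ \|\mathcal K\operatorname{div}g\|\lesssim J^{-1/2}\|g\|,\qquad \|\nabla\mathcal K\operatorname{div}g\|\lesssim J^{-1}\|g\|. \tag{8}
$$

Put $Y=\sqrt{2T}\,\mathcal K\dot W$ and $\chi=(1-J\Delta)^{-1}\eta$. The variance of $Y_j$ is $O(\ell/J)$. The kernel $G$ of $(1-J\Delta)^{-1}$ satisfies $\|G\|_2\lesssim J^{-1/2}$ and $\|\nabla G\|_2\lesssim J^{-1}$. Since $\mathcal K\eta=\chi-e^{-t}P_t\chi$, we have

$$
\|Y\|,\|\chi\|,\|\mathcal K\eta\|\lesssim J^{-1/2},\qquad \|\nabla\chi\|,\|\nabla\mathcal K\eta\|,\|\mathcal K(\eta Y)\|\lesssim J^{-1}. \tag{9}
$$

For the last bound, condition on $Y$. The weight of $\eta_k$ at site $j$ is then at most $\|Y\|G(j-k)$.

For any field $A$, write $\eta A=\chi A-JA\Delta\chi$. By the product rule, $A\Delta\chi$ differs from $\operatorname{div}(A\nabla\chi)$ by at most $C\|\nabla A\|\|\nabla\chi\|$. Thus

$$
\|\mathcal K(\eta A)\|\lesssim J^{-1/2}\|A\|+\|\nabla A\|, \tag{10}
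$$

even if $A$ depends on $\eta$.

With $N=\sin\nabla u-\nabla u$, the equation of motion reads

$$
u=Y+\mathcal K\big[u+f(u,B)+\eta\sin(\theta+u)+J\operatorname{div}N\big]. \tag{11}
$$

As long as $\|\nabla u\|\le J^{-2/5}$, we have $J\|N\|\le J^{-1/5}$. Then $(\partial_t-J\Delta)(u-Y)$ is bounded, and since the sweep lasts $O(\ell)$, we get $\|u\|\le C\ell$. Equations (8), (9) and (11) now improve the assumed bound to $\|\nabla u\|\lesssim J^{-1/2}$. By continuity this holds throughout the sweep, and $J\|N\|\lesssim J^{-1/2}$.

Decompose $u=X+R+\zeta$, where

$$
X=Y+\sin\theta\,\mathcal K\eta,\qquad \zeta=\mathcal K[u+f(u,B)],
$$

$$
R=\mathcal K\big[\eta(\sin(\theta+u)-\sin\theta)+J\operatorname{div}N\big].
$$

Equations (8) and (9) give

$$
\|\nabla(u-Y)\|\lesssim J^{-1}+J^{-1/2}(\|u\|+|\delta|).
$$

The field $A=\sin(\theta+u)-\sin\theta-Y\cos\theta$ satisfies $\|A\|\le\|u\|+\|Y\|$ and $\|\nabla A\|\le\|\nabla(u-Y)\|+\|u\|\|\nabla Y\|$. Applying Eq. (10) to it, and Eq. (9) to the term $\eta Y$, yields

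$$
\|R\|\lesssim J^{-1}+J^{-1/2}(\|u\|+|\delta|). \tag{12}
$$

Hence $\|u-\zeta\|\lesssim J^{-1/2}$, and

$$
\dot\zeta=J\Delta\zeta+f(u,B)+X+R=J\Delta\zeta+f(\zeta,B)+g, \tag{13}
$$

where $\|g\|\le\varepsilon:=\ell^CJ^{-1/2}$. This equation obeys the maximum principle.

*Step 2. A torque larger than the fluctuations keeps the film coherent.* Reflecting $u$ if necessary, take $\delta>0$. For $|\epsilon|\le\varepsilon$, let $z_\epsilon$ solve $\dot z=f(z,B)+\epsilon$ with $z(0)=0$. By Eq. (13), $z_{-\varepsilon}\le\zeta_j\le z_\varepsilon$.

The velocity $\omega=\dot z_\epsilon$ and the sensitivity $\psi=\partial z_\epsilon/\partial\epsilon$ satisfy

$$
\dot\omega=(\partial_uf)\,\omega+r\sin z_\epsilon,\qquad \dot\psi=(\partial_uf)\,\psi+1,
$$

with $\omega(0)\ge\delta/2$ and $\psi(0)=0$. While $z_\varepsilon\le\pi-c$, the velocity stays positive.

For $t\le1$ we have $\omega\ge\delta/C$ and $\psi\le C$. For $t\ge1$, monotonicity gives $\sin z_\epsilon\ge\delta/C$. Consequently, for large $C'$, the quantity $C'\omega/(r\delta)-\psi$ is nonnegative up to $t=1$ and afterwards obeys a linear equation with a nonnegative source.

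Since $\omega$ is bounded, $\psi\le C/(r\delta)$. Therefore $z_\varepsilon-z_{-\varepsilon}\lesssim J^{\gamma-1/2}$, which proves (a).

*Step 3. Near $\theta_c$ the early evolution is linear.* From now on $s=\delta/w$ with $|s|\le C\sqrt{\ln\ell}$, which covers both (b) and (c). Then $|\delta|\lesssim J^{-1/2}$ and $f=\delta+\lambda u+O(u^2+|\delta u|)$. Let $V(0)=0$ and

$$
dV=(J\Delta V+\lambda V+\delta+\eta\sin\theta)\,dt+\sqrt{2T}\,dW.
$$

Set $a(t)=J^{-1/2}$ for $t\le t_0$ and $a(t)=J^{-1/2}e^{\Lambda(t)}$ afterwards. The linear propagator from $t'$ to $t$ has norm $e^{\Lambda(t)-\Lambda(t')}\le a(t)/a(t')$. Since $V-X$ is driven by $(\lambda+1)X+\delta$, it follows that $\|V\|\lesssim a$.

By Eq. (13), the difference $E=u-V-R$ satisfies

$$
\dot E=(J\Delta+\lambda)E+(\lambda+1)R+O(u^2+|\delta u|).
$$

As long as $u$ obeys twice the bound on $V$, Eq. (12) shows that the source is $\lesssim a^2$. Integration gives $\|u-V\|\le\ell^\kappa a^2$ for some fixed $\kappa$. This bound is self-consistent up to the time $t_1$ defined by $a(t_1)=\ell^{-\kappa-1}$.

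Equation (2) gives $c\ell^{-1/4}\le\sigma/a\le C$ for $t\ge t_0$. Writing $\sigma_1=\sigma(t_1)$, we conclude that

$$
\zeta(t_1)=V(t_1)+O(\ell^{-1/2}\sigma_1). \tag{14}
$$

Both $t_1$ and $t_*$ equal $t_0+D+O(\ln\ell)$, so the corresponding fields tend to $B_*$. Up to $t_1$ we have $m=-1+o(1)$.

*Step 4. The amplified fluctuations form a smooth Gaussian field.* Let $Q$ be a square of side $\ell\xi$. We claim that there is a centered Gaussian field $Z(x)$, with covariance $e^{-|x-x'|^2}$, such that

$$
\zeta_j(t_1)/\sigma_1=s+Z(j/\xi)+O(\ell^{-1/5})\quad\text{uniformly on }Q. \tag{15}
$$

We start from

$$
V(t_1)=\int_0^{t_1}e^{\Lambda(t_1)-\Lambda(t)}P_{t_1-t}\big[(\delta+\eta\sin\theta)\,dt+\sqrt{2T}\,dW\big].
$$

Times with $|t-t_0|>\ell^{3/4}$ contribute $\lesssim\sigma_1e^{-c\sqrt\ell}$ and can be dropped. For the remaining times,

$$
\|p_{t_1-t}-p_D\|_2\le C\ell^{-1/4}/\xi,\qquad \|\nabla p_{t_1-t}\|_2\le C/\xi^2.
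$$

By the second estimate, the retained part of $V/\sigma_1$ has gradient at most $C\sqrt\ell/\xi$ everywhere. Also $|\nabla Z|\le C\sqrt{\ln\ell}$ on $Q/\xi$. It therefore suffices to prove Eq. (15) on a grid of spacing $\xi/\ell$, which has $O(\ell^4)$ points.

On this grid, the first estimate allows us to replace $P_{t_1-t}$ by $P_D$, with an error $O(\ell^{-1/4}\sqrt{\ln\ell})$ in $V/\sigma_1$. The time integrals then give

$$
s+w^{-1}P_D(\eta\sin\theta_c+\eta'),
$$

where the $\eta'_j$ are independent Gaussians of variance $T\sqrt{r/\pi}$.

To treat $\eta$, divide the lattice into blocks of side $J^{1/4}$, separated by strips of fixed width that make the blocks independent. The strips carry a fraction $O(J^{-1/4})$ of the variance. By the Berry–Esseen theorem for finite-range dependence [15], the distribution function of a normalized block sum is within $O(J^{-1/4})$ of a Gaussian one. Together with the tail bound, this couples each such sum to a Gaussian with root-mean-square error $O(J^{-c})$. These errors are independent and centered.

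The kernel $p_D$ may be replaced by its block averages, or by the continuum heat kernel, with relative error $O(J^{-c})$ in $\|\cdot\|_2$. Up to a root-mean-square error $O(J^{-c})$ at each point, we thus obtain white noise smoothed by the heat kernel. Its covariance is

$$
\frac{S\sin^2\theta_c+T\sqrt{r/\pi}}{w^2}\;\frac{e^{-|j-k|^2/8JD}}{8\pi JD}=e^{-|j-k|^2/\xi^2}.
$$

Chebyshev's inequality on the grid, together with Eq. (14), proves Eq. (15).

*Step 5. The nonlinear splitting is local.* Consider times $0\le t-t_1\le C\ln\ell$ and a site $j$ away from the edge of $Q$. Put $x_j=s+Z(j/\xi)$. Within a distance $\sqrt J(\ln\ell)^2$ of $j$, Eq. (15) gives $\zeta(t_1)=\sigma_1[x_j+O(\ell^{-1/5})]$.

Let $z^\pm$ solve $\dot z=f(z,B)\pm\varepsilon$ with $z^\pm(t_1)=\sigma_1(x_j\pm C\ell^{-1/5})$. The positive part of $\zeta-z^+$ is a subsolution of $\partial_t-J\Delta-C$, and it vanishes initially in this neighborhood. The heat kernel puts weight at most $e^{-c(\ln\ell)^3}$ outside the neighborhood, while the amplification is at most a power of $\ell$. The same applies to $z^--\zeta$, so

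$$
z^--o(1)\le\zeta_j\le z^++o(1).
$$

While $y=\Phi^{-1}(z^\pm)$ is bounded, it satisfies

$$
\dot y=\mu y+O(|\lambda-\mu||y|+\varepsilon).
$$

On this time interval $\int|\lambda-\mu|\,dt=O((\ln\ell)^2/\ell)$, and $\sigma_1e^{\mu(t_*-t_1)}\to1$. Hence

$$
u_j(t_*+\tau)=\Phi(e^{\mu\tau}x_j)+o(1),
$$

uniformly for bounded $x_j$. Since $Z$ is ergodic, the average of $-e^{iu_j}$ over $Q$ converges in mean to Eq. (5). Tiling the film with such squares proves (b).

The same comparison applies at $t_2=t_*+(\ln\ell)/\mu$. If $|x_j|\ge\ell^{-1/6}$, then $|y|$ has reached one a diverging time before $t_2$. Therefore

$$
\zeta_j(t_2)=u_\pm(B_*)+o(1)\quad\text{whenever }\pm x_j\ge\ell^{-1/6}. \tag{16}
$$

*Step 6. Below $B_s$, rare domains grow at the wall velocity.* At $\theta_c$ the sum of the applied and mean interface fields is $(H_z,H_y)=(h(1+B),\,B\sin\theta_c)$. For $-\sin^2\theta_c<B<B_s$ it lies inside the astroid $|H_z|^{2/3}+|H_y|^{2/3}=1$. This follows from Hölder's inequality for $B\le0$ and from monotonicity for $B>0$.

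Inside the astroid there are exactly two nondegenerate minima, one for each sign of $\cos\varphi$ [5]. They are $u_\pm$, because $u=0$ is a maximum. At $B=0$ they are

$$
u_+=\pi-\theta_c,\qquad u_-=-\theta_c. \tag{17}
$$

Thus $u_+$ is the minimum with $\cos\varphi>0$. It is the deeper one because $H_z>0$.

For such a bistable $f$, Eq. (4) has a unique velocity and an increasing profile with exponential tails, unique up to translation [16]. With $U(0)=0$, both depend smoothly on $B$ by the implicit function theorem. The identity $v\int U'^2=\int_{u_-}^{u_+}f\,du$ shows that $v>0$.

Measure the position $x$ from a chosen center in units of $\sqrt J$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. For small fixed $\nu,\beta>0$, consider

$$
\psi_-=U(\rho-\langle x\rangle)-\beta,\qquad \dot\rho=v-\nu,
$$

$$
\psi_+=U(\langle x\rangle-\rho)+\beta,\qquad \dot\rho=-v-\nu.
$$

For $J\to\infty$ and $\rho\to\infty$,

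$$
\dot\psi_\pm-J\Delta\psi_\pm-f(\psi_\pm,B)=\pm\nu U'+f(U,B)-f(U\pm\beta,B)+o(1).
$$

Near $u_\pm$ we have $\partial_uf\le-c$, and elsewhere $U'\ge c$. For $\beta\ll\nu$ the right side therefore has the sign $\pm$, with a fixed margin. Thus $\psi_+$ is a supersolution and $\psi_-$ a subsolution of Eq. (13). The uniform barriers $u_\pm(B)\pm\beta$ also give $u_--o(1)\le\zeta\le u_++o(1)$ everywhere.

If $Z>b+2\ell^{-1/6}$ at some point, Eq. (16) and the bound on $\nabla Z$ provide a $u_+$ disc of radius at least $\sqrt J\ell^{1/4}$ at time $t_2$. We place $\psi_-$ beneath it. If instead $Z<b-\ell^{-1/6}$ throughout a disc, we place $\psi_+$ above $\zeta$ there. At field $B$ this gives two conclusions:

- $\zeta_j$ is within $\beta+o(1)$ of $u_+$ if $Z>b+2\ell^{-1/6}$ somewhere within a distance $\sqrt J(I-C\nu)/r$ of $j$.
- $\zeta_j$ is within $\beta+o(1)$ of $u_-$ if $Z<b-\ell^{-1/6}$ everywhere within a distance $\sqrt J(I+C\nu)/r$ of $j$.

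We now use the extreme-value theorem for smooth Gaussian fields [17]. For covariance $e^{-|x|^2}$ and a disc of area $\mathcal A$, it states that $\mathbb P(\max Z\le b)\to e^{-y}$ if $b\to\infty$ and $2(2\pi)^{-3/2}\mathcal A\,be^{-b^2/2}\to y$.

A disc of radius $\sqrt J\,I/r$ has $\mathcal A=\pi I^2/(8\mu r)$ in units of $\xi^2$, so $y=\pi nI^2$. Shifting $b$ by $O(\ell^{-1/6})$ does not change this limit.

Smoothly cutting off the kernel of $Z$ at distance $\ln\ell$ changes $Z$ by $o(1/\ell)$ on $Q$ and makes distant discs independent. Since $Q$ is much larger than a disc, the area fractions converge to the probabilities. Letting $\beta,\nu\to0$ proves (c).

We turn to the demagnetized state. If $B_*<0$, Eqs. (6) and (17) give $m\to-(2p-1)e^{iu_+}$ at $B=0$. This vanishes when $\pi nI^2=\ln2$, so the film is demagnetized at remanence. If $B_*=0$, Eqs. (5) and (17) give $M(\tau,0)\to0$ as $\tau\to\infty$, and we let $\tau$ grow sufficiently slowly with $J$.

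If $B_*>0$, Eq. (1) shows that $f_*>0$ on $(0,\pi-\theta_c]$, that $f_*<0$ on $[-\theta_c,0)$, and that $f_*(\pi)<0$. With periodicity, this gives

$$
\pi-\theta_c<u_+<\pi,\qquad \pi<u_+-u_-\le2\pi. \tag{18}
$$

Follow $M$ around a rectangle $|s|\le s_1$, $|\tau|\le\tau_1$, taking first $s_1$ and then $\tau_1$ large.

- On $\tau=-\tau_1$, it is close to $-1$.
- On $s=\pm s_1$, it is uniformly close to $-\exp[i\Phi(\pm s_1e^{\mu\tau})]$, because $y\Phi'(y)$ is bounded. These two sides trace the unit arc $-e^{iu}$ with $u_-<u<u_+$.
- On $\tau=\tau_1$, it is close to the chord joining the ends of that arc.

By Eq. (18) the arc is longer than a semicircle, so the closed curve winds once around the origin. The continuous function $M$ must therefore vanish inside the rectangle. This proves (d).

It remains to find the sign of the bias. For fixed $\delta\ne0$, part (a) reduces the problem to the single-domain equation. The coercive field then tends to

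$$
\max_{0<u\le\pi/2}\frac{\mp f(\pm u,0)}{\sin u},\qquad \pm=\operatorname{sign}\delta.
$$

Indeed, below this field there is a point short of $\pm\pi/2$ at which the torque has opposed the rotation throughout the sweep. A fixed amount above it, the torque is bounded away from zero on the whole interval, which is then crossed while $B$ changes by $O(r)$.

Define

$$
F(\theta,h)=\max_{0<u\le\pi/2}\frac{\sin(u-\theta)\,[\cos(u-\theta)+h]}{\sin u}.
$$

On the descending branch $B^-\to-F(\theta,h)$. Evaluating at $u=\pi/2$, and using $\sin(u-\theta)\le\sin u\cos\theta$, we find

$$
0<F(\theta,h)\le(1+h)\cos\theta. \tag{19}
$$

For $\theta>\theta_c$, the torque $f(u,0)$ is positive on $[0,\pi/2]$, so $B^+$ has a negative limit. For $\theta<\theta_c$, we have $B^+\to F(\theta,-h)$. The expression maximized there is nonpositive for $u\le\theta$, and for $u>\theta$ it is strictly smaller than the one in $F(\theta,h)$. The bias is therefore negative in both cases.

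Now take the window (b) with $\mu>1+h$, that is, $B_*>h(1+h)$. The estimate used for Eq. (19) gives $f_*<0$ on $[-\pi/2,0)$. Together with Eq. (18), this implies $\cos u_\pm<0$. Thus $m_\parallel$ is near $-1$ up to $t_1$ and is positive at $t_*+\tau$ for large fixed $\tau$. Hence $B^+\to B_*$, and

$$
\frac{B^++B^-}{2}\to\frac{B_*-F(\theta_c,h)}2\ge\frac{\mu-1-h}{2}>0.
$$

This proves (e) and completes the proof. ∎

The inverted bias is a delay effect. Near $\theta_c$ almost no mean torque acts on the reversed film, so it stays in an unstable state from $B=-\sin^2\theta_c$ up to $B_*$. The descending branch has no such delay.

To summarize, the three reversal modes, the vanishing magnetization and the inverted bias reported in Ref. [4] all follow from the equations of motion of a stiff film on a frozen DS. Equations (5) and (6) give the non-uniform mode explicitly and supply a continuous crossover of the transverse magnetization, which single-domain theory lacks [8].

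Steps 1–5 use only that $f-B\sin u$ is smooth, periodic and independent of $B$. Parts (a) and (b) therefore also hold with misaligned easy axes or fourfold anisotropy, for sufficiently large $B_m$. One takes for $\theta_c$ a simple zero of $\delta$ with $\sin\theta_c\ne0$, sets $\lambda=\partial_uf(0,B)$, and defines $B_*$ by $\lambda=\mu$.

The theorem is asymptotic, and it omits out-of-plane motion and rearrangements of the AFM. The simulations of Ref. [4] include both and correspond to $J=25$, $|h_j|\le12.5$ and $T=2.5$, where wall pinning may also matter. We therefore claim no numerical agreement with them. Vector magnetometry with fine angular steps around $\theta_c$, at several sweep rates, would test the predicted crossover and delay.

---

[1] J. Nogués and I. K. Schuller, J. Magn. Magn. Mater. **192**, 203 (1999).

[2] P. Miltényi *et al.*, Phys. Rev. Lett. **84**, 4224 (2000); U. Nowak *et al.*, Phys. Rev. B **66**, 014430 (2002).

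[3] M. R. Fitzsimmons *et al.*, Phys. Rev. Lett. **84**, 3986 (2000).

[4] B. Beckmann, U. Nowak, and K. D. Usadel, Phys. Rev. Lett. **91**, 187201 (2003); arXiv:cond-mat/0401232.

[5] E. C. Stoner and E. P. Wohlfarth, Phil. Trans. R. Soc. A **240**, 599 (1948).

[6] Z. Y. Liu and S. Adenwalla, J. Appl. Phys. **93**, 3422 (2003).

[7] J. Camarero *et al.*, Phys. Rev. Lett. **95**, 057204 (2005).

[8] A. Tillmanns, S. Oertker, B. Beschoten, G. Güntherodt, J. Eisenmenger, and I. K. Schuller, arXiv:cond-mat/0509419.

[9] M. Suzuki, Prog. Theor. Phys. **56**, 77 (1976); K. Kawasaki, M. C. Yalabik, and J. D. Gunton, Phys. Rev. A **17**, 455 (1978).

[10] M. Hairer, K. Lê, and T. Rosati, Probab. Theory Relat. Fields **186**, 957 (2023); S. Brassesco, G. Valle, and M. E. Vares, arXiv:2311.05526.

[11] G. D. Lythe, Phys. Rev. E **53**, R4271 (1996); N. Berglund and B. Gentz, Probab. Theory Relat. Fields **122**, 341 (2002).

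[12] D. K. Kondepudi and G. W. Nelson, Nature **314**, 438 (1985).

[13] J. Liu, P. Yang, and M. Baggioli, arXiv:2606.27835.

[14] A. N. Kolmogorov, Izv. Akad. Nauk SSSR, Ser. Mat. **1**, 355 (1937); M. Avrami, J. Chem. Phys. **7**, 1103 (1939).

[15] L. H. Y. Chen and Q.-M. Shao, Ann. Probab. **32**, 1985 (2004).

[16] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977). The comparison functions in Step 6 adapt their construction.

[17] V. I. Piterbarg, *Asymptotic Methods in the Theory of Gaussian Processes and Fields* (AMS, Providence, 1996); see also K. Dębicki, E. Hashorva, and N. Soja-Kukieła, arXiv:1312.2863.
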